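\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Instantiation under Bounded Quantifier Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\vspace{2mm}}

\newcommand{\IR}{\ensuremath{\mathsf{IR}\mbox{-}\mathsf{calc}}}
\newcommand{\Res}{\ensuremath{\mathsf{Res}}}
\newcommand{\Exp}[1]{\ensuremath{\forall\mathsf{Exp}{+}#1}}
\newcommand{\ER}{\Exp{\Res}}
\newcommand{\LK}[1]{\ensuremath{\mathsf{LK}_{#1}}}
\newcommand{\inst}{\mathsf{inst}}
\newcommand{\expn}{\mathsf{exp}}
\newcommand{\anc}{\mathsf{anc}}
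\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hg}{\hat g}

\begin{document}

\maketitle

\begin{abstract}
Expansion is one of the two main approaches to solving quantified Boolean
formulas. It is modelled by the proof system \ER, which first expands and
then resolves, and by the system \IR, which instantiates universal
variables gradually as a proof proceeds. The known separations of these
systems use an unbounded number of quantifier alternations, and it has
remained open whether they are equivalent when this number is bounded.
We show that they are not: three quantifier blocks suffice for an
exponential separation. More generally, we determine the strength of
instantiation for every fixed quantifier prefix. For any propositional
proof system $P$ closed under projections, expansion followed by $P$
simulates \IR\ on formulas with $2k+1$ blocks if and only if $P$
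simulates the sequent calculus of depth $2k$.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{quantified Boolean formula (QBF)} is a propositional formula whose
variables are bound by existential and universal quantifiers. Deciding
QBFs is PSPACE-complete, and fixing the number of quantifier blocks gives
complete problems for the levels of the polynomial hierarchy. The run of a
solver on a false QBF can be read as a refutation in a proof system, so
one can compare solving methods by comparing the sizes of refutations.

Two kinds of resolution-based systems have been studied in depth. The
first descends from the \emph{Q-resolution} calculus of Kleine B\"uning,
Karpinski and Fl\"ogel~\cite{kkf95}, which deletes universal literals from
clauses. The second is based on \emph{expansion}, which makes a copy of
each existential variable for each assignment to the universal variables
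before it. The basic system of this kind is \ER, due to Janota and
Marques-Silva~\cite{jm15}: one selects some clauses of the expansion and
refutes them by resolution. Beyersdorff, Chew and Janota~\cite{bcj19}
introduced the stronger system \IR. Its copies are indexed by
\emph{partial} assignments, and an \emph{instantiation} rule extends these
assignments in the course of the proof. It simulates both \ER\ and
Q-resolution.

In general \IR\ is exponentially stronger than \ER, because some formulas
are easy for Q-resolution and hard for \ER~\cite{jm15}. The number of
quantifier blocks of those formulas grows linearly. Many formulas that
arise in practice have few blocks, and the number of blocks has a marked
effect on which solvers do well~\cite{le18}. This has led to the study of
the same systems under \emph{bounded alternation}, where the number of
blocks is a constant.

Several separations disappear in that setting. Beyersdorff, Chew, Clymo
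and Mahajan~\cite{bccm19} proved that \ER\ simulates Q-resolution under
bounded alternation. Q-resolution, in turn, then simulates its extension
by universal pivots~\cite{bbmp23}. For the two expansion systems,
Beyersdorff and Blinkhorn~\cite{bb18} proved that a separation must have
unbounded alternation unless it is caused by propositional hardness. It is
also known that the tree-like versions of these two systems are
equivalent~\cite{bcms16}. These results leave open whether \ER\ simulates
\IR\ under bounded alternation. To our knowledge, neither a simulation nor
a superpolynomial separation was known for any fixed number of blocks
from three upward.

\subsection{A Characterization: Instantiation as Bounded-Depth Frege}

This paper answers that question in the negative, and measures the gap
exactly. For a propositional refutation system $P$, write \Exp{P} for the
system that selects clauses of the expansion and refutes them in $P$. We
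ask how strong $P$ has to be for \Exp{P} to simulate \IR\ on formulas with
prefix
$$\exists X_0\, \forall U_1\, \exists X_1 \cdots \forall U_k\, \exists X_k .$$
The answer is that $P$ has to simulate \LK{2k}, the sequent calculus for
formulas of depth $2k$, and that this is enough. Resolution is \LK{0}.
Thus each universal block that follows an existential block is worth
exactly two levels of the bounded-depth Frege hierarchy. The only
assumption on $P$ is that its refutations survive the substitution of
literals and constants for variables.

This is perhaps unexpected, since the lines of an \IR\ refutation are
clauses. The reason is that a literal with a partial assignment stands for
the \emph{conjunction} of its completions. One can arrange that every
completion is a constant or a renamed literal of the original formula, and
so is of no use to a system that sees only the expansion. The incomplete
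literal nevertheless expresses a conjunction of our choice. Alternating
quantifiers allow such conjunctions to be nested.

\subsection{Overview of results}

We first show that an \IR\ refutation of size $s$, of a formula with $k$
universal blocks, yields an \LK{2k} refutation of size $s^{O(k)}$ of part
of the expansion (Section~\ref{sect:expansion}). The linear growth of the
exponent is necessary.

For the converse we introduce \emph{selector formulas}
(Section~\ref{sect:selectors}). Given an \LK{2k} refutation of a CNF $F$,
we add clauses to $F$ and obtain a QBF with $k$ universal blocks. A
substitution of literals and constants makes the expansion of every added
clause trivial, so the QBF is as hard for \Exp{P} as $F$ is for $P$. We
then show that \IR\ can use the added clauses to follow the given
refutation line by line (Section~\ref{sect:simulation}). The two
directions together give the characterization, Theorem~\ref{thm:main}.

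Finally, we apply these results (Section~\ref{sect:applications}). We
construct formulas with prefix $\exists\forall\exists$ and $O(n)$
universal variables that have \IR\ refutations of size polynomial in $n$,
but need \ER\ refutations of length $2^{\Omega(n)}$. This is optimal in
two respects. The systems are equivalent on every prefix that does not
contain the pattern $\exists\forall\exists$, and with $m$ universal
variables the ratio of lengths is never more than $2^m$. We also show that
no Frege system of one fixed depth can replace instantiation for all $k$.

\section{Preliminaries}

\subsection{Definitions}

A \emph{clause} is a finite set of literals, and a \emph{CNF} is a finite
set of clauses. We assume that no clause of a formula to be refuted
contains a complementary pair of literals.

\begin{definition}
For $k \geq 0$, the class $\Q_k$ consists of the QBFs
$$\Phi = \exists X_0\, \forall U_1\, \exists X_1 \cdots
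\forall U_k\, \exists X_k\; \phi ,$$
where the blocks are disjoint, possibly empty sets of variables and $\phi$
is a CNF over their union. The variables in $X_i$ and $U_i$, and their
literals, have \emph{level} $i$. We put
$U_{\leq i} = U_1 \cup \cdots \cup U_i$ and $U = U_{\leq k}$.
\end{definition}

By an \emph{assignment} we mean a partial map from $U$ to $\{0,1\}$. We
write $\tau \subseteq \sigma$ if $\sigma$ extends $\tau$. The assignment
$\tau \circ \sigma$ agrees with $\tau$ wherever $\tau$ is defined, and
with $\sigma$ elsewhere. This operation is associative.

\begin{definition}
An \emph{annotated literal} is an expression $\ell^{\tau}$, where $\ell$
is an existential literal of some level $i$ and $\tau$ is an assignment
with domain contained in $U_{\leq i}$. Its \emph{$j$th component}, for
$1 \leq j \leq i$, is the restriction of $\tau$ to $U_j$. For an arbitrary
assignment $\tau$, we write $\ell^{[\tau]}$ for $\ell$ annotated with the
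restriction of $\tau$ to $U_{\leq i}$. For a set $C$ of annotated literals
and an assignment $\sigma$, define
$$\inst(\sigma, C) = \{ \ell^{[\tau \circ \sigma]} : \ell^{\tau} \in C \}.$$
\end{definition}

A literal of level $0$ has only the empty annotation, which we omit. For a
clause $D \in \phi$, let $\tau_D$ be the assignment to the universal
variables of $D$ that falsifies its universal literals. For
$\tau \supseteq \tau_D$, let $D^{[\tau]}$ be the set of all
$\ell^{[\tau]}$ with $\ell$ an existential literal of $D$.

\begin{definition}[\cite{bcj19}]
An \IR\ \emph{refutation} of $\Phi$ is a sequence of sets of annotated
literals that ends in the empty set, and in which each member is obtained
by one of the following rules.
\begin{itemize}
\item \emph{Axiom:} $D^{[\tau_D]}$, for $D \in \phi$.
\item \emph{Instantiation:} from $C$, infer $\inst(\sigma, C)$.
\item \emph{Resolution:} from $C \cup \{ \ell^{\tau} \}$ and
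$C' \cup \{ \neg\ell^{\tau} \}$, infer $C \cup C'$.
\end{itemize}
\end{definition}

When constructing \IR\ refutations we freely use \emph{weakening}, that
is, passing from a clause to a superset. It can be removed afterwards by
replacing each line with a subset. Indeed, instantiation preserves
inclusion, and a resolution step can be skipped when one of its premises
has lost the pivot.

\begin{definition}
The \emph{expansion} of $\Phi$ is the CNF
$$\expn(\Phi) = \{ D^{[\alpha]} : D \in \phi,\
\alpha \colon U \to \{0,1\} \mbox{ total},\ \alpha \supseteq \tau_D \},$$
in which differently annotated variables are different propositional
variables. For a propositional refutation system $P$, an \Exp{P}
\emph{refutation} of $\Phi$ is a set $H \subseteq \expn(\Phi)$ together
with a $P$-refutation of $H$.
\end{definition}

Taking $P$ to be resolution, denoted \Res, gives the system
of~\cite{jm15}. The variables of a final universal block never occur in
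annotations, so such a block can be deleted, along with its literals,
without affecting any of these systems.

The \emph{length} of a refutation is its number of lines. Its \emph{size}
is its number of symbols, including those of the refuted formula. One
system \emph{simulates} another on a class of formulas if, for every
refutation in the second system, the same formula has an at most
polynomially larger refutation in the first. It \emph{p-simulates} the
other if such a refutation can be computed in polynomial time.

\begin{obs}
\label{obs:trivial}
If a QBF with $m$ universal variables has an \IR\ refutation of length
$L$, then it has an \ER\ refutation of length at most $2^m L$.
\end{obs}

To see this, derive (a subset of) $\inst(\alpha, C)$ for each line $C$ and
each total $\alpha$. Instantiation steps become repetitions, since
$\inst(\alpha, \inst(\sigma, C)) = \inst(\sigma \circ \alpha, C)$.

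\subsection{Bounded-depth Frege}

We use the usual one-sided sequent calculus; see~\cite{bb05,krajicek19}.
A \emph{formula} is a literal, or is $\bigwedge \cS$ or $\bigvee \cS$ for
a nonempty finite set $\cS$ of formulas. Connectives alternate: no operand
of a conjunction is a conjunction, and likewise for disjunctions. Negation
is defined by De Morgan's laws. Literals have \emph{depth} $0$, and each
connective adds one to the largest depth of its operands. We write $|A|$
for the number of nodes in the parse tree of $A$. A \emph{cedent} is a
finite set of formulas, read as their disjunction, and $\Gamma, A$
abbreviates $\Gamma \cup \{A\}$.

\begin{definition}
An \LK{d} \emph{refutation} of a CNF $F$ is a sequence of cedents of
formulas of depth at most $d$, ending in the empty cedent. Each cedent is
a clause of $F$, is of the form $\{x, \neg x\}$, or follows from earlier
cedents by one of these rules.
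\begin{itemize}
\item \emph{Weakening:} from $\Gamma$, infer any $\Gamma' \supseteq \Gamma$.
\item \emph{$\vee$-rule:} from $\Gamma \cup \cS$, infer
$\Gamma, \bigvee \cS$.
\item \emph{$\wedge$-rule:} from $\Gamma, B$ for all $B \in \cS$, infer
$\Gamma, \bigwedge \cS$.
\item \emph{Cut:} from $\Gamma, A$ and $\Gamma, \neg A$, infer $\Gamma$.
\end{itemize}
\end{definition}

The system \LK{0} is p-equivalent to resolution. The system \LK{1}
p-simulates $\Res(r)$, which is resolution on $r$-DNFs, for every $r$.

\begin{obs}[inversion]
\label{obs:inversion}
In \LK{d}, one can derive $\Gamma, B$ from $\Gamma, \bigwedge \cS$ for any
$B \in \cS$, and one can derive $\Gamma \cup \cS$ from
$\Gamma, \bigvee \cS$. The derivations have size polynomial in the size of
the premise.
\end{obs}

Indeed, $\{A, \neg A\}$ has a derivation with $O(|A|)$ lines, by induction
on $A$. From such cedents one gets $\{\neg \bigwedge \cS, B\}$ by
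weakening and the $\vee$-rule, and $\{\neg \bigvee \cS\} \cup \cS$ by
weakening and the $\wedge$-rule. A cut with the premise completes each
derivation.

\subsection{Projections}

A \emph{projection} is a map from variables to literals and constants. The
image of a clause is \emph{trivial} if it contains the constant $1$ or a
complementary pair. A projection \emph{takes $H$ to $F$} if the image of
each clause of $H$ either is trivial or, after deleting the constant $0$,
is a clause of $F$.

\begin{definition}
A refutation system $P$ is \emph{closed under projections} if, given $F$,
a $P$-refutation of $H$, and a projection taking $H$ to $F$, one can
compute a $P$-refutation of $F$ in polynomial time.
\end{definition}

Resolution, $\Res(r)$, \LK{d} and Frege systems all have this property:
one substitutes in every line and simplifies. For resolution, each line of
the new refutation is a subset of the nontrivial image of an old line, and
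the length does not increase.

\section{Expansion}
\label{sect:expansion}

We begin with the direction that removes instantiation, at the price of
depth.

\begin{theorem}
\label{thm:upper}
From an \IR\ refutation of size $s$ of a formula $\Phi \in \Q_k$, one can
compute an \Exp{\LK{2k}} refutation of $\Phi$ in time $s^{O(k+1)}$.
\end{theorem}

The proof replaces a partial component by a conjunction over its
completions. There may be exponentially many completions, but we need only
those that come from the refutation itself. The idea of bounding the
relevant assignments block by block underlies the strategy-size bound
of~\cite{bb18}. Here we also have to produce a propositional proof of
controlled depth.

Fix an \IR\ refutation $\pi$ of size $s$. For $1 \leq i \leq k$, take the
$i$th components of all literals in $\pi$, and complete each with zeros to
a total assignment to $U_i$. Let $R_i$ be the resulting set, so that
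$|R_i| \leq s$. For a partial assignment $\mu$ to $U_i$, put
$$R_i(\mu) = \{ \alpha \in R_i : \alpha \supseteq \mu \}.$$
This set is nonempty whenever $\mu$ is an $i$th component occurring in
$\pi$.

Call a set $C$ of annotated literals an \emph{$i$-clause} if each of its
literals satisfies the following: its level is at least $i$; its first $i$
components are total; and its $j$th component $\mu$ has
$R_j(\mu) \neq \emptyset$ for each $j > i$ up to its level. Every set of
literals occurring in $\pi$ is a $0$-clause. For an $i$-clause $C$, let
$C_\mu$ consist of the literals of level greater than $i$ whose $(i+1)$st
component is exactly $\mu$. If $\alpha \in R_{i+1}(\mu)$, then
$\inst(\alpha, C_\mu)$ is an $(i+1)$-clause.

\begin{definition}
\label{def:translation}
The \emph{translation} of an $i$-clause $C$ is the cedent $T_i(C)$ defined
by downward induction on $i$. It consists of the literals of $C$ of level
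$i$ together with, for each $\mu$ such that $C_\mu \neq \emptyset$, the
formula
$$G_i(C, \mu) = \bigwedge_{\alpha \in R_{i+1}(\mu)}
\bigvee T_{i+1}(\inst(\alpha, C_\mu)).$$
\end{definition}

In particular $T_k(C) = C$ and $T_i(\emptyset) = \emptyset$. The formulas
of $T_i(C)$ have depth at most $2(k-i)$. They have at most $|C| s^{k-i}$
leaves in total, and all leaves are totally annotated. The appendix proves
Theorem~\ref{thm:upper} by deriving $T_0(C)$ for every line $C$ of $\pi$.

\begin{example}
The exponent must grow linearly with $k$, whatever system is applied to
the expansion. We use a variant of the formulas of~\cite{jm15}. Let each
$U_i$ have $n$ total assignments, where $n$ is a power of two. For each
such assignment $\mu$, put a variable $x_{i,\mu}$ in $X_{i-1}$. Put a
variable $t_i$ in $X_i$. The clauses are
$$t_1 \vee \cdots \vee t_k, \qquad
\bigvee_{\mu} x_{i,\mu}, \qquad
\neg x_{i,\mu} \vee \neg t_i \vee (U_i \neq \mu).$$
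Instantiating $\{t_1, \ldots, t_i\}$ by an assignment $\mu$ to $U_i$
changes only $t_i$, and one resolution step then gives
$\{t_1, \ldots, t_{i-1}, \neg x_{i,\mu}\}$. Hence
$\{t_1, \ldots, t_{i-1}\}$ follows in $O(n)$ steps, and there is an \IR\
refutation of size polynomial in $kn$.

On the other hand, an unsatisfiable part of the expansion must contain all
$n^k$ copies of the first clause. Suppose that the copy for
$(\mu_1, \ldots, \mu_k)$ is missing. Make a copy of $x_{i,\mu}$ true
exactly when $\mu = \mu_i$, and make a copy of $t_i$ false exactly when
its $i$th component is $\mu_i$. This satisfies all remaining clauses.
\end{example}

A universal block at the very front of the prefix costs no depth.

\begin{prop}
\label{prop:leading}
Fix $k \geq 1$. On the formulas of $\Q_k$ with $X_0 = \emptyset$, the
system \Exp{\LK{2k-2}} p-simulates \IR.
\end{prop}

\begin{pf}
Keep only the first empty clause of the refutation and its ancestors. If
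that clause is an axiom, it belongs to $\expn(\Phi)$ and we are done.
Otherwise it is a resolvent; let $\mu$ be the first component of its pivot.

By induction on the refutation, all literals in a line have the same first
component. In passing from a premise to a nonempty conclusion, this
component can only grow. So every first component in the refutation is
contained in $\mu$. Choose a total assignment $\alpha \supseteq \mu$ to
$U_1$, and let $\Phi'\in\Q_{k-1}$ be obtained by substituting $\alpha$ in
$\Phi$. No clause used as an axiom is satisfied by $\alpha$, so deleting
all first components gives an \IR\ refutation of $\Phi'$. Apply
Theorem~\ref{thm:upper} to it. Inserting $\alpha$ as the first component
of every annotation turns clauses of $\expn(\Phi')$ into clauses of
$\expn(\Phi)$.
\end{pf}

\section{Selectors}
\label{sect:selectors}

We now construct the QBFs for the converse direction. The following
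example shows the mechanism in its simplest form.

\begin{example}
Consider the prefix $\exists p\, \exists q\, \forall u\, \exists a$ and
the clauses
$$\neg p \vee \neg q \vee a, \qquad
u \vee \neg a \vee p, \qquad
\neg u \vee \neg a \vee q .$$
The projection $a^{u=0} \mapsto p$, $a^{u=1} \mapsto q$ makes every clause
of the expansion trivial. In \IR, however, the literal $a$ with the empty
annotation behaves like $p \wedge q$. From $\Delta \vee p$ and
$\Delta \vee q$ we get $\Delta \vee a$ by the first clause. From
$\Delta \vee a$ we get back either $\Delta \vee p$ or $\Delta \vee q$, by
instantiating $u$ and resolving, provided that instantiating $u$ does not
change $\Delta$.
\end{example}

Naming subformulas by new variables is a standard device~\cite{tseitin68};
for instance, it turns $\Res(r)$ refutations into resolution
refutations~\cite{ab04}. Ordinary defining clauses would help \ER\ as much
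as \IR. The point of the construction below is that they help only \IR.

For this section and the next, fix a CNF $F$ and an \LK{2k} refutation
$\pi$ of $F$. We assume that the two premises of each cut are different
lines, inserting a repetition if necessary.

We view each line of $\pi$ as a tree. Its root is a $\vee$-node, and the
subtrees at the children of the root are the parse trees of the formulas
in the line. Different lines have disjoint trees. For a node $v$ other
than a root, $A_v$ is the formula at $v$. A \emph{leaf} is a node $z$ at
which this formula is a literal, and we denote the literal by $\ell_z$.
Let $\anc(v)$ be the set of $\wedge$-nodes strictly above $v$, and let
$\lambda(v) = |\anc(v)|$. Since connectives alternate and depths are at
most $2k$, a branch has at most $k$ $\wedge$-nodes. Thus
$\lambda(v) \leq k$ for every node, and $\lambda(c) \leq k-1$ for every
$\wedge$-node $c$.

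\begin{definition}
\label{def:selectors}
A \emph{selector system} gives each $\wedge$-node $c$ with $r$ children a
set $W_c \subseteq U_{\lambda(c)+1}$ of $r-1$ universal variables. We
require $W_c \cap W_{c'} = \emptyset$ whenever $c$ and $c'$ are distinct
$\wedge$-nodes that lie
\begin{itemize}
\item in the same line, or
\item in the conclusion and in a premise of one inference, or
\item in the two premises of one cut.
\end{itemize}
The set $U$ is the union of the sets $W_c$.
\end{definition}

Pairwise disjoint sets always form a selector system. We allow variables
to be reused only in order to get the optimal bound in
Theorem~\ref{thm:separation}.

Let $c$ have children $w_1, \ldots, w_r$, and let
$W_c = \{u_1, \ldots, u_{r-1}\}$. Define sets of literals, read as
conjunctions, by
$$K_{w_j} = \{ \neg u_1, \ldots, \neg u_{j-1}, u_j \} \quad (j < r),
\qquad
K_{w_r} = \{ \neg u_1, \ldots, \neg u_{r-1} \}.$$
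Every total assignment to $W_c$ satisfies exactly one of them. For each
child $w$ of $c$, fix a total assignment $\sigma_w$ to $W_c$ that
satisfies $K_w$.

For any node $v$, let $K(v)$ be the union of the sets $K_w$, taken over
the nodes $w$ at or above $v$ whose parent is a $\wedge$-node. The
variables of $K(v)$ lie in $U_{\leq \lambda(v)}$. Informally, the
universal variables select one child of each $\wedge$-node, and $K(v)$
says that $v$ is reached.

\begin{definition}
\label{def:formula}
The \emph{selector formula} $\Phi_\pi \in \Q_k$ has the universal
variables of the selector system. The variables of $F$ and of $\pi$ belong
to $X_0$. For every node $v$ there is a new variable
$g_v \in X_{\lambda(v)}$, and for every leaf $z$ there is a new variable
$e_z \in X_{\lambda(z)}$. The clauses are those of $F$ and the following.
\begin{align}
& g_v && \mbox{$v$ a root}, \label{c:root}\\
& \neg g_v \vee g_w && \mbox{$v$ a $\vee$-node, $w$ a child of $v$},
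  \label{c:or}\\
& \neg g_v \vee g_{w_1} \vee \cdots \vee g_{w_r}
  && \mbox{$v$ a $\wedge$-node with children $w_1, \ldots, w_r$},
  \label{c:and}\\
& \neg g_z \vee \neg \ell_z \vee e_z && \mbox{$z$ a leaf},
  \label{c:in}\\
& \neg e_z \vee \ell_z && \mbox{$z$ a leaf}, \label{c:out}\\
& \neg e_z \vee \kappa && \mbox{$z$ a leaf, $\kappa \in K(z)$}.
  \label{c:kill}
\end{align}
\end{definition}

\begin{prop}
\label{prop:projection}
There is a projection that takes $\expn(\Phi_\pi)$ to $F$, and whose value
at any given variable can be computed in polynomial time.
\end{prop}

\begin{pf}
Map each variable of $F$ or $\pi$ to itself. For a total assignment
$\alpha$ to $U_{\leq \lambda(v)}$, map $g_v^{\alpha}$ to $1$ if $\alpha$
satisfies $K(v)$, and to $0$ otherwise. For a leaf $z$, map $e_z^{\alpha}$
to $\ell_z$ if $\alpha$ satisfies $K(z)$, and to $0$ otherwise.

The clauses of $F$ are unchanged. Consider the copy of an added clause for
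a total assignment $\alpha$ to $U$. The images of (\ref{c:root}) and
(\ref{c:or}) contain $1$, because $K(v)$ is empty at a root and
$K(w) = K(v)$ for a child $w$ of a $\vee$-node $v$. The image of
(\ref{c:and}) contains $1$, because an assignment satisfying $K(v)$
satisfies $K(w_j) = K(v) \cup K_{w_j}$ for some $j$. The images of
(\ref{c:in}) and (\ref{c:out}) contain both $\ell_z$ and $\neg\ell_z$ if
$\alpha$ satisfies $K(z)$, and contain $1$ otherwise. Finally,
(\ref{c:kill}) has a copy only when $\alpha$ falsifies $\kappa$, and then
$e_z^{[\alpha]}$ is mapped to $0$.
\end{pf}

\section{Simulation}
\label{sect:simulation}

Our next task is to refute $\Phi_\pi$ in \IR. A line of $\pi$ will be
represented by the clause of its leaf variables $e_z$. In the annotation
of $e_z$, the selectors on the branch to $z$ are left unassigned, and all
other variables are set to $0$.

Formally, let $\omega_v$ be the assignment that is undefined on
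$\bigcup_{c \in \anc(v)} W_c$ and is $0$ on the rest of $U$. For a node
$v$, a leaf $z$ and an assignment $\theta$, define
$$\hg_v = g_v^{[\omega_v]}, \qquad
e_z\langle\theta\rangle = e_z^{[\omega_z \circ \theta]}, \qquad
E(v, \theta) = \{ e_z\langle\theta\rangle :
  z \mbox{ is a leaf at or below } v \}.$$
We write $E(v)$ for $E(v, \emptyset)$. By associativity,
$\inst(\sigma, E(v,\theta)) = E(v, \theta \circ \sigma)$.

Let $W(v)$ be the union of the sets $W_c$ over the $\wedge$-nodes $c$ at
or below $v$. A clause $\Delta$ \emph{avoids} a set $W \subseteq U$ if
$\inst(\sigma, \Delta) = \Delta$ for every $\sigma$ with domain contained
in $W$. A literal $e_z\langle\theta\rangle$ is unchanged by all such
$\sigma$ if $W$ is disjoint from $W_c$ for every $c \in \anc(z)$, and the
same holds for $\hg_z$ at any node $z$. Definition~\ref{def:selectors}
therefore gives the following.

\begin{obs}
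\label{obs:avoid}
Let $v$ be a node in a premise of an inference. A clause avoids $W(v)$ if
each of its literals is, up to sign, of one of these kinds:
\begin{itemize}
\item $e_z\langle\theta\rangle$, with $z$ in the same line as $v$ but not
at or below $v$;
\item $e_z\langle\theta\rangle$ or $\hg_w$, with $z$ or $w$ in the
conclusion;
\item $e_z\langle\theta\rangle$, with $z$ in the other premise, if the
inference is a cut.
\end{itemize}
\end{obs}

The first lemma lists the instances of axioms that we need. It is here
that the placement of the selectors in the prefix matters.

\begin{lemma}
\label{lemma:instances}
Each of the following is an axiom or an instantiation of an axiom, with
$v$, $w$, $w_j$ and $z$ as in Definition~\ref{def:formula} and $\theta$
arbitrary:
$$\begin{array}{ll}
(1')\ \ \hg_v, &
(2')\ \ \neg\hg_v \vee \hg_w, \\[2pt]
(3')\ \ \neg\hg_v \vee \hg_{w_1} \vee \cdots \vee \hg_{w_r}, \qquad &
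(4')\ \ \neg\hg_z \vee \neg\ell_z \vee e_z\langle\emptyset\rangle, \\[2pt]
(5')\ \ \neg e_z\langle\theta\rangle \vee \ell_z. &
\end{array}$$
\end{lemma}

\begin{pf}
A root has level $0$, which gives $(1')$. For $(2')$, $(4')$ and $(5')$,
instantiate by $\omega_v = \omega_w$, by $\omega_z$, and by
$\omega_z \circ \theta$, respectively; the literal $\ell_z$ has level $0$
and is not affected. For $(3')$, all children of $v$ have the same
assignment $\omega_{w_j}$, and we instantiate by it. It differs from
$\omega_v$ only on $W_v \subseteq U_{\lambda(v)+1}$. Since $g_v$ has level
$\lambda(v)$, it receives the annotation of $\hg_v$.
\end{pf}

\begin{lemma}[selection]
\label{lemma:select}
Let $v$ be a $\wedge$-node with child $w$. Suppose that $\theta$ is
undefined on $W(v)$ and that $\Delta$ avoids $W(v)$. From
$\Delta \cup E(v,\theta)$ one can derive
$\Delta \cup E(w, \theta \circ \sigma_w)$ in $O(|A_v|)$ steps. Moreover,
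$\theta \circ \sigma_w$ is undefined on $W(w)$.
\end{lemma}

\begin{pf}
Instantiating by $\sigma_w$ gives
$\Delta \cup E(v, \theta \circ \sigma_w)$. Let $z$ be a leaf at or below a
child $w' \neq w$ of $v$. Then $\sigma_w$ falsifies some literal
$\kappa \in K_{w'} \subseteq K(z)$. Both $\omega_z$ and $\theta$ are
undefined on $W_v$, and $W_v \subseteq U_{\leq \lambda(z)}$. So the
annotation of $e_z\langle \theta \circ \sigma_w \rangle$ falsifies
$\kappa$. The unit clause $\neg e_z\langle \theta \circ \sigma_w \rangle$
is therefore an instantiation of the axiom for (\ref{c:kill}). Resolve
with these unit clauses, for all such $z$. The last assertion holds
because $W_v$ is disjoint from $W(w)$.
\end{pf}

The next lemma moves a formula from one tree to another.

\begin{lemma}[transfer]
\label{lemma:transfer}
Let $v$ and $v'$ be non-root nodes in a premise and in the conclusion of
an inference, respectively, with $A_v = A_{v'}$. Suppose that $\theta$ is
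undefined on $W(v)$ and that $\Delta$ avoids $W(v)$. From
$\Delta \cup E(v,\theta)$ one can derive
$\Delta \cup \{\neg\hg_{v'}\} \cup E(v')$ in $O(|A_v|^2)$ steps.
\end{lemma}

\begin{pf}
We use induction on $A_v$. If $v$ is a leaf, resolve with $(5')$ for $v$
and then with $(4')$ for $v'$. Otherwise, let $w_1, \ldots, w_r$ and
$w'_1, \ldots, w'_r$ be the corresponding children of $v$ and $v'$.

Suppose that $v$ is a $\vee$-node. Weaken by $\neg\hg_{v'}$, and treat the
children in order. When we come to $w_j$, the current clause is
$\Delta' \cup E(w_j, \theta)$, where
$$\Delta' = \Delta \cup \{\neg\hg_{v'}\} \cup \bigcup_{i<j} E(w'_i)
\cup \bigcup_{i>j} E(w_i, \theta).$$
This clause avoids $W(w_j)$, by the assumption on $\Delta$ and
Observation~\ref{obs:avoid}. The induction hypothesis gives
$\Delta' \cup \{\neg\hg_{w'_j}\} \cup E(w'_j)$, and resolving with $(2')$
replaces $\neg\hg_{w'_j}$ by $\neg\hg_{v'}$. After $w_r$ we have the
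required clause.

Suppose that $v$ is a $\wedge$-node. For each $j$,
Lemma~\ref{lemma:select} gives
$\Delta \cup E(w_j, \theta \circ \sigma_{w_j})$ from the given clause. The
induction hypothesis then gives
$\Delta \cup \{\neg\hg_{w'_j}\} \cup E(w'_j)$. Resolving these $r$ clauses
with $(3')$ for $v'$ gives the required clause.

There is one recursive call for each node of $A_v$, and each accounts for
$O(|A_v|)$ steps.
\end{pf}

\begin{lemma}[cut]
\label{lemma:cut}
Let $v$ and $\bar v$ be non-root nodes, one in each premise of a cut, with
$A_{\bar v} = \neg A_v$. Suppose that $\theta$ is undefined on $W(v)$,
that $\eta$ is undefined on $W(\bar v)$, and that $\Delta$ avoids both
$W(v)$ and $W(\bar v)$. From $\Delta \cup E(v,\theta)$ and
$\Delta \cup E(\bar v,\eta)$ one can derive $\Delta$ in $O(|A_v|^2)$
steps.
\end{lemma}

\begin{pf}
We use induction on $|A_v|$. If $v$ is a leaf, then $(5')$ gives
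$\Delta \cup \{\ell_v\}$ and $\Delta \cup \{\neg\ell_v\}$, and we resolve
these.

Otherwise, by symmetry, let $v$ be a $\wedge$-node with children
$w_1, \ldots, w_r$. Then $\bar v$ is a $\vee$-node with corresponding
children $\bar w_1, \ldots, \bar w_r$. Put
$$\Delta_j = \Delta \cup \bigcup_{i>j} E(\bar w_i, \eta)
\qquad (0 \leq j \leq r).$$
The clause $\Delta_0$ is given. Suppose that we have derived
$\Delta_{j-1} = \Delta_j \cup E(\bar w_j, \eta)$.
Lemma~\ref{lemma:select} and weakening give
$\Delta_j \cup E(w_j, \theta \circ \sigma_{w_j})$. The clause $\Delta_j$
avoids $W(w_j)$ and $W(\bar w_j)$, by the assumption on $\Delta$ and
Observation~\ref{obs:avoid}. So the induction hypothesis gives $\Delta_j$.
We end with $\Delta_r = \Delta$. The steps are counted as in the previous
lemma.
\end{pf}

\begin{theorem}
\label{thm:lower}
Given $F$, $\pi$ and a selector system, one can compute $\Phi_\pi$ and an
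\IR\ refutation of $\Phi_\pi$ in polynomial time.
\end{theorem}

\begin{pf}
For each line of $\pi$ in order, we derive $E(t)$, where $t$ is the root
of that line. For the last line, $E(t)$ is empty. Note that $(1')$ and
$(2')$ yield the unit clause $\hg_v$ for every node $v$ with
$\lambda(v) = 0$.

If the line is a clause of $F$, start with that clause and replace each
$\ell_z$ by $e_z$, using $(4')$ and the unit clause $\hg_z$. If the line
is $\{x, \neg x\}$, with leaves $z$ and $z'$, the same clauses give
$\neg x \vee e_z$ and $x \vee e_{z'}$, and we resolve on $x$.

Now suppose that the line is the conclusion of an inference. For each
premise, with root $p$, we have derived $E(p)$. Consider in turn each
child $v$ of $p$ whose formula also occurs at a child $v'$ of $t$. Use
Lemma~\ref{lemma:transfer} and the unit clause $\hg_{v'}$ to replace
$E(v)$ by $E(v') \subseteq E(t)$. Here and below, the avoidance hypotheses
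follow from Observation~\ref{obs:avoid}. After weakening, we have the
union of $E(t)$ and the sets $E(v)$ for the \emph{remaining} children $v$
of $p$. If some premise has no remaining child, we are done. This covers
the weakening rule. Otherwise there are three cases.

\begin{itemize}
\item For the $\vee$-rule, each remaining formula occurs at a child $w'$
of the node for $\bigvee \cS$ in the conclusion. Transfer it to $w'$, and
resolve with the unit clause $\hg_{w'}$, which is available since
$\lambda(w') = 0$. The result is $E(t)$.

\item For the $\wedge$-rule, let $v'$ be the node for $\bigwedge \cS$ in
the conclusion. For each child $w'$ of $v'$, there is a premise whose only
remaining formula is $A_{w'}$. Transferring this formula to $w'$ gives
$E(t) \cup \{\neg\hg_{w'}\}$. Resolving these clauses with $(3')$ for $v'$
and with the unit clause $\hg_{v'}$ gives $E(t)$.

\item For a cut, the remaining formulas are $A$ and $\neg A$.
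Lemma~\ref{lemma:cut}, with $\Delta = E(t)$ and
$\theta = \eta = \emptyset$, gives $E(t)$.
\end{itemize}

Let $N$ be the total number of nodes in the trees. There are at most $N$
lines, and each takes $O(N^2)$ steps. Every clause derived above contains
at most one annotated copy of each variable, so it has $O(N)$ literals.
Each annotation has at most $|U| \leq N$ entries. The construction
therefore takes polynomial time.
\end{pf}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $P$ be a propositional refutation system closed under projections, and
fix $k \geq 0$. The following are equivalent.
\begin{enumerate}
\item \Exp{P} simulates \IR\ on $\Q_k$.
\item $P$ simulates \LK{2k} on CNFs.
\end{enumerate}
The same equivalence holds for p-simulation.
\end{theorem}

\begin{pf}
Assume (2). By Theorem~\ref{thm:upper}, an \IR\ refutation of
$\Phi \in \Q_k$ gives a set $H \subseteq \expn(\Phi)$ and an \LK{2k}
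refutation of $H$ of polynomial size. Convert the latter to a
$P$-refutation.

Assume (1), and let $\pi$ be an \LK{2k} refutation of $F$. Using pairwise
disjoint selector sets, Theorem~\ref{thm:lower} gives $\Phi_\pi \in \Q_k$
and an \IR\ refutation of it of polynomial size. By (1), some
$H \subseteq \expn(\Phi_\pi)$ has a $P$-refutation of polynomial size. The
projection of Proposition~\ref{prop:projection} takes $H$ to $F$, so $F$
has a $P$-refutation of polynomial size.

In both directions, every step other than the assumed simulation takes
polynomial time. This gives the statement for p-simulation.
\end{pf}

By Proposition~\ref{prop:leading}, and its proof followed by
Theorem~\ref{thm:main}, the same criterion applies when a further
universal block is placed in front of the prefix. Since a final universal
block can be deleted, every fixed prefix is covered.

\section{Applications}
\label{sect:applications}

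Theorem~\ref{thm:main} converts propositional separations into separations
of the two expansion systems. For the case of resolution we give explicit
formulas, based on the following result. The \emph{width} of a refutation
is the largest number of literals in one of its clauses.

\begin{theorem}[Bonet and Galesi~\cite{bg01}]
\label{thm:bg}
There are explicit $3$-CNFs $M_n$, with $O(n^3)$ clauses, that have
resolution refutations of length $O(n^3)$ and width $O(n)$, and all of
whose resolution refutations have width $\Omega(n)$.
\end{theorem}

These formulas say that an order on $n$ points has no minimal element. The
upper bound on width can be read off the refutation in~\cite{bg01}. For
$t = n, n-1, \ldots$, it derives the clauses
$\bigvee_{i \leq t,\, i \neq j} x_{ij}$ for $j \leq t$, and each
intermediate clause has at most $n + O(1)$ literals.

\begin{theorem}
\label{thm:separation}
There are false QBFs $\Phi_n$ with prefix $\exists\forall\exists$,
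computable in time polynomial in $n$, such that
\begin{itemize}
\item $\Phi_n$ has $O(n)$ universal variables and at most six literals in
each clause,
\item $\Phi_n$ has an \IR\ refutation of size polynomial in $n$, and
\item every \ER\ refutation of $\Phi_n$ has length $2^{\Omega(n)}$.
\end{itemize}
\end{theorem}

\begin{pf}
For each variable $x$ of $M_n$, take a pair of new variables $x', x''$,
and put
$$x^{\oplus} = (x' \vee x'') \wedge (\neg x' \vee \neg x''), \qquad
(\neg x)^{\oplus} = (x' \vee \neg x'') \wedge (\neg x' \vee x'').$$
Replace each clause $C$ of $M_n$ by the at most eight clauses obtained by
choosing one conjunct of $\ell^{\oplus}$ for each $\ell \in C$ and taking
the union. Call the resulting $6$-CNF $F_n$.

\paragraph{$F_n$ is hard for resolution.}
We use the standard restriction argument of Alekhnovich and Razborov
(see~\cite{bensasson09}). Independently for each $x$, choose one of
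$x', x''$ at random and give it a random value $b$. Map the other variable
to $x$ if $b = 0$, and to $\neg x$ if $b = 1$. For each literal $\ell$,
one conjunct of $\ell^{\oplus}$ becomes true and the other becomes $\ell$.
Hence this projection takes $F_n$ to $M_n$.

Let $w = \Omega(n)$ be the least width of a refutation of $M_n$. A clause
that mentions at least $w$ of the pairs has a nontrivial image with
probability at most $(3/4)^w$. If $F_n$ had a refutation of length less
than $(4/3)^w$, some projection would make all such clauses in it trivial.
This would give a refutation of $M_n$ of width less than $w$. So $F_n$
requires resolution length at least $(4/3)^w$.

\paragraph{$F_n$ is easy for \LK{2}.}
For each clause $C$ in the short refutation of $M_n$, we derive the cedent
$\{ \ell^{\oplus} : \ell \in C \}$. For $C \in M_n$, this takes a constant
number of applications of the $\vee$-rule and the $\wedge$-rule. For a
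resolution step on $x$, note that the cedent
$\{ \neg(x^{\oplus}), \neg((\neg x)^{\oplus}) \}$ is a tautology in two
variables. It has a cut-free derivation of constant size, which uses only
its subformulas. Two cuts with it, preceded by weakenings, simulate the
step.

In the resulting refutation $\pi_n$, every conjunction is binary, so every
inference has at most two premises. Each line has $O(n)$ $\wedge$-nodes,
and each of these nodes needs one selector variable, in $U_1$.

\paragraph{Choice of selectors.}
We colour the lines in order with three colours, so that the premises and
the conclusion of each inference have pairwise different colours. If two
premises have the same colour, we first insert a repetition of one of them
and give it another colour. Reserve a separate pool of $O(n)$ universal
variables for each colour. Give the $\wedge$-nodes of each line distinct
variables from the pool of its colour. This is a selector system.

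Let $\Phi_n = \Phi_{\pi_n} \in \Q_1$. It is false because $F_n$ is
unsatisfiable, and the clauses added to $F_n$ have at most three literals.
Theorem~\ref{thm:lower} gives the short \IR\ refutation. By
Proposition~\ref{prop:projection}, an \ER\ refutation of $\Phi_n$ gives a
resolution refutation of $F_n$ of no greater length.
\end{pf}

Together with Observation~\ref{obs:trivial}, this shows that the
worst-case cost of removing instantiation, for $m$ universal variables, is
a factor of $2^{\Theta(m)}$ in length, already with three blocks. We also
obtain a dichotomy for quantifier prefixes.

\begin{corollary}
Fix a pattern of quantifier blocks. If it contains
$\exists\forall\exists$, then \IR\ is exponentially stronger than \ER\ on
the formulas with this pattern. Otherwise the two systems are p-equivalent
on these formulas.
\end{corollary}

\begin{pf}
The first case is Theorem~\ref{thm:separation}. In the second case, after
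deleting a final universal block, the formulas lie in $\Q_1$ and have
$X_0 = \emptyset$. By Proposition~\ref{prop:leading}, \ER\ p-simulates
\IR\ on them. The converse always holds, since every clause of the
expansion is an instantiation of an axiom.
\end{pf}

The separation persists when resolution is replaced by stronger systems.
We use two known results. Segerlind, Buss and Impagliazzo~\cite{sbi04}
showed that, for every fixed $r$, there are CNFs with $\Res(r+1)$
refutations of size polynomial in $n$ whose $\Res(r)$ refutations have
size $2^{n^{\Omega(1)}}$. By a result of Impagliazzo and
Kraj\'{\i}\v{c}ek~\cite{ik02} (see also~\cite{krajicek19}), for every $d$
there is a $d'$ such that \LK{d} does not simulate \LK{d'} on CNFs.

\begin{corollary}
\label{cor:stronger}
\begin{enumerate}
\item For every fixed $r$, there are formulas in $\Q_1$ with \IR\
refutations of size polynomial in $n$ whose \Exp{\Res(r)} refutations have
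size $2^{n^{\Omega(1)}}$.
\item For every $d$, there is a $k$ such that \Exp{\LK{d}} does not
simulate \IR\ on $\Q_k$.
\item If $P$ is a Frege system, then \Exp{P} p-simulates \IR\ on $\Q_k$
for every fixed $k$.
\end{enumerate}
\end{corollary}

\begin{pf}
For (1), convert the short $\Res(r+1)$ refutations of~\cite{sbi04} to
\LK{2}, and apply Theorem~\ref{thm:lower} and
Proposition~\ref{prop:projection}. For (2), take $2k \geq d'$ in
Theorem~\ref{thm:main}. For (3), a Frege system p-simulates \LK{2k}.
\end{pf}

\section{Discussion}

\subsection{Comparison with earlier simulations}

Our separation is consistent with the theorem of Beyersdorff and
Blinkhorn~\cite{bb18} that a bounded-alternation separation must come from
propositional hardness. In a selector formula, every strategy of the
universal player wins, since $F$ is unsatisfiable. All of the difficulty
for \ER\ lies in refuting $F$. What our results add is that instantiation
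can overcome difficulty of this kind, and that the amount it can overcome
is determined by the quantifier prefix. Theorem~\ref{thm:upper} makes
their conclusion precise in one direction: the short expansion that exists
has a short refutation of depth $2k$. Theorem~\ref{thm:lower} shows that
one cannot ask for a refutation in any system that fails to simulate
\LK{2k} and is closed under projections.

The simulation of Q-resolution in~\cite{bccm19} cannot, therefore, be
extended to \IR. Combined with Theorem~\ref{thm:separation}, it shows that
the formulas $\Phi_n$ also need Q-resolution refutations of size
$2^{\Omega(n)}$. So a single family with three blocks is easy for \IR\ and
hard for both of the systems that \IR\ was designed to unify. The reuse of
lines is essential for this, in view of the tree-like equivalence
in~\cite{bcms16}. It appears in Lemma~\ref{lemma:select}, which we apply
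to the same clause once for each child of a $\wedge$-node.

\subsection{Conclusions}

We have shown that, under bounded alternation, the strength that
instantiation adds to expansion is exactly that of bounded-depth Frege,
with two levels of depth for each inner universal block. In particular,
\IR\ and \ER\ are exponentially separated on the smallest prefix on which
they can differ.

Two questions remain. The lower bound of Theorem~\ref{thm:separation} is
tight in the number of universal variables, but the formulas have size
polynomial in that number. We do not know whether three blocks allow a
separation of $2^{\Omega(N)}$ in the total size $N$ of the formula. Also,
selector formulas are built from a known refutation. It would be of
interest to know whether conjunctions of the same kind arise in the usual
encodings of applications, and whether a solver could find them.

\appendix

\section{Proof of Theorem~\ref{thm:upper}}

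We keep the notation of Section~\ref{sect:expansion}. All derivations are
in \LK{2k}, and $\Gamma$ denotes an arbitrary cedent of formulas of depth
at most $2k$. We give one lemma for each rule of \IR, and estimate sizes
at the end.

\begin{lemma}
\label{lemma:app-inst}
Let $C$ and $C'$ be $i$-clauses with $\inst(\sigma, C) \subseteq C'$. Then
$\Gamma \cup T_i(C')$ can be derived from $\Gamma \cup T_i(C)$.
\end{lemma}

\begin{pf}
We use downward induction on $i$. The literals of $C$ of level $i$ are
totally annotated, so they are unchanged by $\sigma$ and belong to
$T_i(C')$. For $i = k$, weakening now suffices. For $i < k$, we replace
the formulas $G_i(C,\mu)$, one at a time, by members of $T_i(C')$, and
then weaken.

Let the current cedent be $\Gamma', G_i(C,\mu)$. Let $\nu$ be the
restriction of $\mu \circ \sigma$ to $U_{i+1}$. Then
$\inst(\sigma, C_\mu) \subseteq C'_\nu$, so $C'_\nu$ is nonempty and
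$G_i(C',\nu)$ belongs to $T_i(C')$. Let $\alpha \in R_{i+1}(\nu)$. Since
$\nu \supseteq \mu$, we have $\alpha \in R_{i+1}(\mu)$. Two inversions
(Observation~\ref{obs:inversion}) therefore give
$$\Gamma' \cup T_{i+1}(\inst(\alpha, C_\mu)).$$
We have
$$\inst(\sigma, \inst(\alpha, C_\mu))
= \inst(\alpha, \inst(\sigma, C_\mu))
\subseteq \inst(\alpha, C'_\nu).$$
The equality holds because, on both sides, the $(i+1)$st component becomes
$\alpha$ and the other components are completed by $\sigma$. The induction
hypothesis gives $\Gamma' \cup T_{i+1}(\inst(\alpha, C'_\nu))$. Apply the
$\vee$-rule for each $\alpha \in R_{i+1}(\nu)$, and then the
$\wedge$-rule. This yields $\Gamma', G_i(C',\nu)$.
\end{pf}

\begin{lemma}
\label{lemma:app-res}
Let $p$ be an annotated literal, and let $C \cup \{p\}$ be an $i$-clause.
Then $\Gamma \cup T_i(C)$ can be derived from
$\Gamma \cup T_i(C \cup \{p\})$ and $\Gamma \cup T_i(C \cup \{\neg p\})$.
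\end{lemma}

\begin{pf}
We use downward induction on $i$. If $p$ has level $i$, the premises are
$\Gamma \cup T_i(C), p$ and $\Gamma \cup T_i(C), \neg p$, and we cut.

Otherwise, let $\mu$ be the $(i+1)$st component of $p$, and put
$\Gamma' = \Gamma \cup T_i(C \setminus C_\mu)$. The premises are
$$\Gamma', G_i(C \cup \{p\}, \mu) \qquad \mbox{and} \qquad
\Gamma', G_i(C \cup \{\neg p\}, \mu).$$
For $\alpha \in R_{i+1}(\mu)$, let $B_\alpha = \inst(\alpha, C_\mu)$, and
let $p_\alpha$ be the instantiation of $p$ by $\alpha$. Inversions give
$\Gamma' \cup T_{i+1}(B_\alpha \cup \{p_\alpha\})$ and
$\Gamma' \cup T_{i+1}(B_\alpha \cup \{\neg p_\alpha\})$. The induction
hypothesis gives $\Gamma' \cup T_{i+1}(B_\alpha)$.

If $C_\mu$ is empty, this cedent is $\Gamma' = \Gamma \cup T_i(C)$, and we
are done because $R_{i+1}(\mu)$ contains at least one $\alpha$. If $C_\mu$
is nonempty, the $\vee$-rule and the $\wedge$-rule give
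$\Gamma', G_i(C,\mu)$, which is $\Gamma \cup T_i(C)$.
\end{pf}

\begin{lemma}
\label{lemma:app-axiom}
If $C = D^{[\tau_D]}$ is an axiom occurring in $\pi$, then $T_0(C)$ can be
derived from clauses of $\expn(\Phi)$.
\end{lemma}

\begin{pf}
Let $j$ be the largest level of a literal of $C$, with $j = 0$ if $C$ is
empty. Let $\tau_i$ be the restriction of $\tau_D$ to $U_i$. For
$0 \leq i \leq j$, consider the assignments
$\beta = \alpha_1 \cup \cdots \cup \alpha_i$ with
$\alpha_h \in R_h(\tau_h)$ for each $h$. Put $C^{\beta} = \inst(\beta,C)$,
and use subscripts to select literals by level. By downward induction on
$i$, we derive the cedent
$$C^{\beta}_{<i} \cup T_i(C^{\beta}_{\geq i})$$
for every such $\beta$. The case $i = 0$ is the lemma.

For $i = j$, this cedent is $C^{\beta}$. It equals $D^{[\alpha]}$ for any
total $\alpha$ extending $\tau_D \cup \beta$, so it belongs to
$\expn(\Phi)$.

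For $i < j$, the clause $C^{\beta}_{>i}$ is nonempty, and all its literals
have $(i+1)$st component $\tau_{i+1}$. For each
$\alpha \in R_{i+1}(\tau_{i+1})$, the cedent already derived for
$\beta \cup \alpha$ is
$$C^{\beta}_{\leq i} \cup T_{i+1}(\inst(\alpha, C^{\beta}_{>i})).$$
The $\vee$-rule and the $\wedge$-rule give
$C^{\beta}_{\leq i}, G_i(C^{\beta}_{\geq i}, \tau_{i+1})$, which is the
required cedent.
\end{pf}

\begin{pf} (Theorem~\ref{thm:upper})
We derive $T_0(C)$ for each line $C$ of $\pi$, in order. For axioms we use
Lemma~\ref{lemma:app-axiom}, and for instantiations we use
Lemma~\ref{lemma:app-inst}. Suppose that $C$ is a resolvent with pivot
$p$. Its premises are subsets of $C \cup \{p\}$ and $C \cup \{\neg p\}$.
So Lemma~\ref{lemma:app-inst}, with the empty assignment, gives
$T_0(C \cup \{p\})$ and $T_0(C \cup \{\neg p\})$.
Lemma~\ref{lemma:app-res} then gives $T_0(C)$. The translation of the last
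line is the empty cedent. We take $H$ to be the set of clauses of
$\expn(\Phi)$ that were used.

Every $i$-clause in this construction has at most $s$ literals, so its
translation has size $s^{O(k+1)}$. In each of the three lemmas, a call at
level $i$ makes at most $s^2$ calls at level $i+1$. It also performs
$s^{O(1)}$ inversions and applications of rules, and it enlarges the side
cedent by subsets of at most two translations. The recursion has depth at
most $k$. Hence the size of the whole refutation, and the time needed to
write it down, are $s^{O(k+1)}$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{ab04}
A.~Atserias and M.~L. Bonet.
\newblock On the automatizability of resolution and related propositional
proof systems.
\newblock {\em Information and Computation}, 189(2):182--201, 2004.

\bibitem{bb05}
A.~Beckmann and S.~R. Buss.
\newblock Separation results for the size of constant-depth propositional
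proofs.
\newblock {\em Annals of Pure and Applied Logic}, 136:30--55, 2005.

\bibitem{bensasson09}
E.~Ben-Sasson.
\newblock Size-space tradeoffs for resolution.
\newblock {\em SIAM Journal on Computing}, 38(6):2511--2525, 2009.

\bibitem{bb18}
O.~Beyersdorff and J.~Blinkhorn.
\newblock Genuine lower bounds for {QBF} expansion.
\newblock In {\em STACS}, 2018.
\newblock Journal version: Lower bound techniques for {QBF} expansion,
{\em Theory of Computing Systems}, 64(3):400--421, 2020.

\bibitem{bbmp23}
O.~Beyersdorff, J.~Blinkhorn, M.~Mahajan, and T.~Peitl.
\newblock Hardness characterisations and size-width lower bounds for {QBF}
resolution.
\newblock {\em ACM Transactions on Computational Logic}, 24(2), 2023.

\bibitem{bccm19}
O.~Beyersdorff, L.~Chew, J.~Clymo, and M.~Mahajan.
\newblock Short proofs in {QBF} expansion.
\newblock In {\em SAT}, 2019. Also ECCC TR18-102.

\bibitem{bcj19}
O.~Beyersdorff, L.~Chew, and M.~Janota.
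\newblock New resolution-based {QBF} calculi and their proof complexity.
\newblock {\em ACM Transactions on Computation Theory}, 11(4), 2019.

\bibitem{bcms16}
O.~Beyersdorff, L.~Chew, M.~Mahajan, and A.~Shukla.
\newblock Are short proofs narrow? {QBF} resolution is not simple.
\newblock In {\em STACS}, 2016.

\bibitem{bg01}
M.~L. Bonet and N.~Galesi.
\newblock Optimality of size-width tradeoffs for resolution.
\newblock {\em Computational Complexity}, 10(4):261--276, 2001.

\bibitem{ik02}
R.~Impagliazzo and J.~Kraj\'{\i}\v{c}ek.
\newblock A note on conservativity relations among bounded arithmetic
theories.
\newblock {\em Mathematical Logic Quarterly}, 48(3):375--377, 2002.

\bibitem{jm15}
M.~Janota and J.~Marques-Silva.
\newblock Expansion-based {QBF} solving versus {Q}-resolution.
\newblock {\em Theoretical Computer Science}, 577:25--42, 2015.

\bibitem{kkf95}
H.~Kleine~B\"uning, M.~Karpinski, and A.~Fl\"ogel.
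\newblock Resolution for quantified {B}oolean formulas.
\newblock {\em Information and Computation}, 117(1):12--18, 1995.

\bibitem{krajicek19}
J.~Kraj\'{\i}\v{c}ek.
\newblock {\em Proof Complexity}.
\newblock Cambridge University Press, 2019.

\bibitem{le18}
F.~Lonsing and U.~Egly.
\newblock Evaluating {QBF} solvers: Quantifier alternations matter.
\newblock In {\em CP}, 2018. arXiv:1701.06612.

\bibitem{sbi04}
N.~Segerlind, S.~Buss, and R.~Impagliazzo.
\newblock A switching lemma for small restrictions and lower bounds for
$k$-{DNF} resolution.
\newblock {\em SIAM Journal on Computing}, 33(5):1171--1200, 2004.

\bibitem{tseitin68}
G.~S. Tseitin.
\newblock On the complexity of derivation in propositional calculus.
\newblock In {\em Studies in Constructive Mathematics and Mathematical
Logic, Part II}, pages 115--125, 1968.

\end{thebibliography}

\end{document}
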